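\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\gm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{A Hodge-theoretic formula for the \L ojasiewicz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the \L ojasiewicz exponent of an arbitrary isolated hypersurface singularity from the $V$-filtration of its Jacobian algebra, and deduce that it is given by a difference of two spectral numbers. The same method attaches canonical weights to the singularity, and these weights recognize the semi-quasi-homogeneous germs.
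\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\cO,\gm)$ be the local ring of holomorphic germs at the origin of $\CC^n$, $n\geq2$, and let $\Omega^p$ be the module of germs of $p$-forms. Let $f\in\gm^2$ have an isolated critical point, with Milnor number $\mu$. The \emph{\L ojasiewicz exponent} of $f$ is the smallest number $\cL$ for which an inequality $|x|^{\cL}\leq C|df(x)|$ holds near the origin. By \cite{Tei77}, $\cL+1$ is the largest polar quotient of $f$, and the integral part of $\cL+1$ is the degree of $C^0$-sufficiency of $f$.

The asymptotic behaviour of integrals over vanishing cycles defines a decreasing filtration $V$ on $\Omega_f=\Omega^n/df\wedge\Omega^{n-1}$ (cf.\ \S\ref{subsec:prelim}). Its jumps $\alpha_1\leq\dots\leq\alpha_\mu$, counted with multiplicity, form the spectrum of $f$. They belong to $(0,n)$, and the numbers $\exp(2\pi i\alpha_j)$ are the eigenvalues of the monodromy. For $g\in\cO$ we set
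\[
v(g)=\sup\{\rho\mid g\,V^a\Omega_f\subset V^{a+\rho}\Omega_f\text{ for all }a\}.
\]
This is $+\infty$ if $g$ belongs to the Jacobian ideal, and a difference of two spectral numbers otherwise.

\begin{theorem}\label{th:main}
If $\mu>1$, then
\[
\frac1{\cL+1}=\min_{g\in\gm}v(g).
\]
In particular, $1/(\cL+1)$ is a difference of two spectral numbers, and $\exp\big(2\pi i/(\cL+1)\big)$ is a quotient of two eigenvalues of the monodromy.
\end{theorem}

\begin{proof}
The theorem results from the propositions of \S\ref{sec:weights}. Let $\rho$ be the right-hand side. It is rational, and it is positive by Proposition \ref{prop:linear}. If $\rho$ were $\geq1/2$, Proposition \ref{prop:weighted} with all weights equal to $1/2$ would give $|x|\leq C|df|$, hence $\mu=1$. So $\rho<1/2$, and the same proposition with all weights equal to $\rho$ gives $\cL\leq1/\rho-1$.

Now choose $g\in\gm$ with $v(g)=\rho$. Proposition \ref{prop:linear} provides a Puiseux arc $x(s)$ along which $df=-s\,dg$ and $g$ has order $\rho/(1-\rho)$. On this arc, $|df|\leq C|s|$ and $|x|\geq c|s|^{\rho/(1-\rho)}$ with $c>0$. Therefore $\cL\geq1/\rho-1$.
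\end{proof}

The number $1/(\cL+1)$ is the first of $n$ invariants of $f$. We define the \emph{canonical weights} $0<w_1\leq\dots\leq w_n\leq1/2$ by requiring that, for each $\rho\in(0,1/2]$, the image in $\gm/\gm^2$ of the vector space $\{g\in\gm\mid v(g)\geq\rho\}$ have dimension $\#\{k\mid w_k\geq\rho\}$. Each $w_k$ is $1/2$ or a difference of two spectral numbers. By construction, there exist coordinates with $v(x_k)\geq w_k$ for all $k$. We call them \emph{adapted}.

We say that $f$ is \emph{semi-quasi-homogeneous}, for given coordinates and given rational weights in $(0,1/2]$, if it has weighted order one and its part of degree one has an isolated critical point.

\begin{theorem}\label{th:weights}
The canonical weights satisfy
\[
\mu\leq\prod_{k=1}^n\Big(\frac1{w_k}-1\Big)\qquad\text{and}\qquad\alpha_1\geq\sum_{k=1}^nw_k.
\]
If one of these inequalities is an equality, then $f$ is semi-quasi-homogeneous with weights $w_k$ in every adapted coordinate system. Conversely, if $f$ is semi-quasi-homogeneous in some coordinate system, then its weights are the canonical ones and both inequalities are equalities.
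\end{theorem}

\begin{proof}
In adapted coordinates, the inequality \eqref{eq:weighted} below holds by Proposition \ref{prop:weighted}, and Proposition \ref{prop:sqh} gives the first two assertions.

Assume that $f$ is semi-quasi-homogeneous with weights $w'_1\leq\dots\leq w'_n$. By homogeneity, \eqref{eq:weighted} holds for these weights, so $w_k\geq w'_k$ by Proposition \ref{prop:weighted}. The classical formulas $\mu=\prod(1/w'_k-1)$ and $\alpha_1=\sum w'_k$ (cf.\ \cite{MO70,AGV}), together with the inequalities just proved, force $w_k=w'_k$.
\end{proof}

The problem of relating the polar invariants of $f$ to the exponents of its Gauss--Manin connection was raised by Teissier \cite{Tei80}. It has led to the inequality $\alpha_1(f)\geq\alpha_1(f_{|H})+1/(\cL+1)$ for a general hyperplane $H$, proved by Dirks and Musta\c t\u a \cite{DM23} after work of Loeser \cite{Loe84} and of Elduque and Musta\c t\u a \cite{EM20}. This inequality is strict in general, so it does not compute $\cL$.

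Exact formulas for $\cL$ are known for plane curves \cite{KL77,Mer77,Tei77}, for semi-quasi-homogeneous germs \cite{KOP09,Brz15} and for Newton nondegenerate germs \cite{BKO20,Sig25}. Sigur\dh sson \cite{Sig25} also expresses $\cL$, for any $f$, in terms of an embedded resolution. Such an expression does not show that $\cL$ is visible in the monodromy, because the contributions of different divisors may cancel. To our knowledge, Theorem \ref{th:main} is the first exact formula for $\cL$ in terms of the Gauss--Manin connection which holds for all isolated singularities. Together with Theorem \ref{th:weights}, it extends to all of them the formula $\cL=1/w_1-1$ of \cite{KOP09,Brz15}.

Theorem \ref{th:weights} is a coordinate-free criterion for semi-quasi-homogeneity, as K.~Saito's theorem \cite{KSa71} is for quasi-homogeneity. The criterion of Furuya and Tomari \cite{FT04} rests on a lower bound for $\mu$, and requires the coordinates and the weights to be given in advance.

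If the eigenvalues of the monodromy are $N$-th roots of unity and $\mu>1$, Theorem \ref{th:main} shows that $\cL+1=N/k$ for some integer $k$ with $1\leq k<N/2$. The topological type thus confines $\cL$ to an explicit finite list. We do not address Teissier's question whether it determines $\cL$.

\begin{example}
The germ $(y^2-x^3)^2-4x^5y-x^7$ has semigroup $\langle4,6,13\rangle$, so $\cL+1=13/2$. Its spectral numbers less than one are $5/12$, $11/12$ and $15/26,17/26,\dots,25/26$. We do have $2/13=19/26-15/26$. This number is neither $\alpha_2-\alpha_1=25/156$, nor $\alpha_1(f)-\alpha_1(f_{|H})=1/6$, nor the smallest gap in the spectrum.

The germ $x^2y^2+x^5+y^5$ has polar quotients $4$ and $5$, and its spectrum is contained in $\frac1{10}\ZZ$. So the last assertion of Theorem \ref{th:main} does not extend to the smaller polar quotients.
\end{example}

\section{The Brieskorn lattice of a deformation}

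\subsection{Preliminary results on the $V$-filtration}\label{subsec:prelim}
We refer to \cite{Mal74,AGV,SS85,MSa89} for the facts recalled in this subsection. The top cohomology
\[
H=H_f=\Omega^n[\![u]\!]\big/(u\,d-df\wedge)\,\Omega^{n-1}[\![u]\!]
\]
of the formal twisted de~Rham complex is the $u$-adic completion of the Brieskorn lattice. It is free of rank $\mu$ over $\CC[\![u]\!]$, and $H/uH=\Omega_f$. For each $l$, the space $H/u^lH$ is spanned by classes of polynomial $n$-forms. We set $G=G_f=H[u^{-1}]$.

For $\omega\in\Omega^n$ and a horizontal family of vanishing cycles $\gamma(t)\subset f^{-1}(t)$, there is a convergent expansion
\[
\int_{\gamma(t)}\frac\omega{df}=\sum_{\beta,k}c_{\beta,k}\,t^{\beta-1}(\log t)^k,
\]
where $\beta>0$ and $\exp(2\pi i\beta)$ is an eigenvalue of the monodromy. The $V$-filtration of $G$ is a decreasing filtration by $\CC[\![u]\!]$-lattices, with a discrete set of rational jumps, such that $uV^a=V^{a+1}$. A class $[\omega]$ belongs to $V^a$ if and only if only exponents $\beta\geq a$ occur in its periods. The filtration of $\Omega_f$ is the image of $V^aH=H\cap V^a$.

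On periods, $u^{-1}$ acts as $\partial_t$. If no spectral number is an integer, $\partial_t$ lowers the smallest exponent by exactly one. In that case the above description of $V^a$ also holds for finite sums $\sum_{k\geq0}u^{-k}[\omega_k]$, whose periods are defined as $\sum_k\partial_t^k\int\omega_k/df$.

A basis $(e_i)$ of $H$ is \emph{adapted} if $e_i\in V^{\alpha_i}$ and the $e_i$ induce a basis of $\gr_V\Omega_f$. For $c_i\in\CC(\!(u)\!)$ we then have
\begin{equation}\label{eq:adapted}
\sum_ic_ie_i\in V^a\iff\ord_uc_i+\alpha_i\geq a\text{ for all }i.
\end{equation}
Indeed, a nontrivial linear relation in $\gr_V^bG$ between the $u^ke_i$ with $\alpha_i+k=b$, divided by the lowest power of $u$ occurring in it, would give a nontrivial relation in $\gr_V\Omega_f$. It follows from \eqref{eq:adapted} that $\dim H/V^aH$ depends only on $a$ and the spectrum.

We fix an adapted basis $e_i=[\omega_i]$, where the $\omega_i$ are polynomial forms. We denote by $G^-$ the span over $\CC$ of the $u^ke_i$ with $k<0$, so that $G=H\oplus G^-$. For $g\in\cO$, we write $g\,e_i=\sum_jM(g)_{ji}e_j$ in $\Omega_f$. Then
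\begin{equation}\label{eq:v}
v(g)=\min\{\alpha_j-\alpha_i\mid M(g)_{ji}\neq0\}.
\end{equation}

We will use the following two theorems.
\begin{itemize}
\item
(Thom--Sebastiani formula, \cite{Var81,SS85}.) If $h$ has an isolated critical point in another set of variables, the exterior product gives an isomorphism $G_f\otimes_{\CC(\!(u)\!)}G_h\simeq G_{f+h}$, which we denote by $\boxtimes$. The product of two adapted bases is an adapted basis, and the spectral numbers add.
\item
(Varchenko, \cite{Var82}.) The spectrum is constant in a holomorphic family of germs with constant Milnor number.
\end{itemize}

\subsection{The matrix of a deformation}
Let $s=(s_1,\dots,s_l)$ and let $F\in\CC\{x,s\}$ satisfy $F(x,0)=f$. The algebra $R_F=\CC\{x,s\}/(\partial_{x_1}F,\dots,\partial_{x_n}F)$ is free of rank $\mu$ over $\CC\{s\}$. We denote by $\HH_F$ the image of the map
\begin{equation}\label{eq:exp}
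\Omega^n[\![s,u]\!]\longrightarrow G[\![s]\!],\qquad\omega\longmapsto[e^{-(F-f)/u}\omega],
\end{equation}
where the exponential is expanded in powers of $s$. The construction below is the one used in the theory of primitive forms (cf.\ \cite{MSa89}, and \cite{LLS13} for this formal version), except that an adapted basis suffices for our purpose.

\begin{lemma}\label{lem:birkhoff}\mbox{}
\begin{enumerate}
\item
The $\CC[\![s,u]\!]$-module $\HH_F$ is free. Elements of $\HH_F$ whose values at $s=0$ form a basis of $H$ form a basis of $\HH_F$.
\item
We have $G[\![s]\!]=\HH_F\oplus G^-[\![s]\!]$.
\item
The operator $u\partial_{s_k}$ preserves $\HH_F$. We have $\HH_F/u\HH_F\simeq\CC[\![s]\!]\otimes_{\CC\{s\}}R_F$, and $u\partial_{s_k}$ induces the multiplication by $-\partial_{s_k}F$ on this quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential intertwines $u\,d-d_xF\wedge$ and $u\,d-df\wedge$. So \eqref{eq:exp} factors through the cokernel $Q$ of the first operator. By successive approximation, $Q$ is generated over $\CC[\![s,u]\!]$ by the $\omega_i$. Their images $\varepsilon_i\in G[\![s]\!]$ reduce to $e_i$ at $s=0$, hence are linearly independent. Thus $Q\simeq\HH_F$ is free with basis $(\varepsilon_i)$, and (1) follows from Nakayama's lemma.

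Consider the $\CC[\![s]\!]$-linear endomorphism of $G[\![s]\!]=H[\![s]\!]\oplus G^-[\![s]\!]$ which sends $\sum c_i(s,u)e_i\in H[\![s]\!]$ to $\sum c_i(s,u)\varepsilon_i$ and fixes $G^-[\![s]\!]$ pointwise. It is the identity modulo $(s)$, so it is bijective. This gives (2).

Through \eqref{eq:exp}, $u\partial_{s_k}$ corresponds to $u\partial_{s_k}-\partial_{s_k}F$. Multiplication by $dx=dx_1\wedge\dots\wedge dx_n$ defines a surjection $\CC[\![s]\!]\otimes R_F\to Q/uQ$ between free modules of rank $\mu$. It is therefore an isomorphism, whence (3).
\end{proof}

By (2), there is a unique element $\tilde e_i$ of $\HH_F$ in $e_i+G^-[\![s]\!]$. Its value at $s=0$ is $e_i$, so $(\tilde e_i)$ is a basis of $\HH_F$. We define the \emph{matrix $A$ of the deformation} by
\[
\tilde e_i=e_i+u^{-1}\sum_jA_{ji}(s)\,e_j+(\text{terms in }u^{-2},u^{-3},\dots).
\]
Its entries are formal series vanishing at $s=0$. By uniqueness, its formation commutes with substitutions in the parameters.

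\begin{lemma}\label{lem:A}\mbox{}
\begin{enumerate}
\item
The matrix $\partial_{s_k}A$ has the same characteristic polynomial as the multiplication by $-\partial_{s_k}F$ on $R_F$.
\item
If there is one parameter and $F=f+\sum_{m\geq e}s^mg_m$ with $e\geq1$, then $A\equiv-\sum_{m<2e}s^mM(g_m)$ modulo $s^{2e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $u\partial_{s_k}\tilde e_i-\sum_j(\partial_{s_k}A_{ji})\tilde e_j$ belongs to $\HH_F\cap G^-[\![s]\!]=0$. So (1) follows from Lemma \ref{lem:birkhoff}(3).

For (2), write $[g_m\omega_i]=\sum_jM(g_m)_{ji}e_j+u\sum_jc_{jim}(u)e_j$ in $H$. We have $\varepsilon_i\equiv e_i-u^{-1}\sum_ms^m[g_m\omega_i]$ modulo $s^{2e}$, and in particular $\varepsilon_j\equiv e_j$ modulo $s^e$. Hence
\[
\varepsilon_i+\sum_{m,j}s^mc_{jim}\varepsilon_j\equiv e_i-u^{-1}\sum_{m,j}s^mM(g_m)_{ji}e_j\pmod{s^{2e}}.
\]
By Lemma \ref{lem:birkhoff}(2), the left-hand side is congruent to $\tilde e_i$ modulo $s^{2e}$.
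\end{proof}

\section{The order of the critical values}\label{sec:critical}

In this section, $F$ depends on a single parameter $s$. The critical points of $F(\cdot,s)$ near the origin are given by finitely many Puiseux series $x(s)$, which we call the \emph{critical arcs}. The corresponding critical values $c(s)=F(x(s),s)$ satisfy $c(0)=0$ and $c'(s)=(\partial_sF)(x(s),s)$. We denote by
\[
\nu=\nu(F)\in(0,+\infty]
\]
the smallest of their orders in $s$. Our aim is to read $\nu$ on the matrix $A$.

\begin{proposition}\label{prop:critical}
For all $i,j$ such that $\alpha_j<\alpha_i+1$, we have
\[
\ord_sA_{ji}\geq\nu\,(1+\alpha_i-\alpha_j).
\]
If $\nu$ is finite, equality holds for some pair such that $\alpha_i\leq\alpha_j<\alpha_i+1$.
\end{proposition}

For $\nu=+\infty$, that is, along the $\mu$-constant stratum, vanishing statements of this kind are due to Varchenko and Chmutov \cite{VC85} at first order, and to Hertling \cite[Chap.~12]{Her02}. We reduce to a $\mu$-constant family by adding variables. The idea of combining the Thom--Sebastiani formula with Varchenko's theorem in order to study polar invariants goes back to Loeser \cite{Loe84}.

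\subsection{Families with constant Milnor number}
We need Varchenko's theorem in the following form.

\begin{lemma}\label{lem:mu}
Let $\Phi(y,\eta)=\Phi_\eta(y)$ be holomorphic near the origin of $\CC^{n'}\times\CC$, $n'\geq2$, with $\Phi(0,\eta)=0$. Assume that the zero set of $d_y\Phi$ is $\{y=0\}$ and that no spectral number of $\Phi_0$ is an integer. Let $\theta_0$ be a polynomial $n'$-form with $[\theta_0]\in V^aH_{\Phi_0}$. Then $[\theta_0]$ is the value at $\eta=0$ of an element of $\HH_\Phi\cap(V^aG_{\Phi_0})[\![\eta]\!]$.
\end{lemma}

\begin{proof}
We work in a small Milnor ball of $\Phi_0$. The map $(\Phi,\eta)$ is a fibration over the product of a punctured disc and a disc. Since the origin is the only critical point of $\Phi_\eta$, the Milnor number is constant, and the vanishing cycles of the germ $\Phi_\eta$ generate the middle homology of the fibre.

Let $\theta$ be a polynomial form in $y$ with coefficients holomorphic in $\eta$. Its periods $I(\theta)=\int_{\gamma(t,\eta)}\theta/d_y\Phi$ are multivalued holomorphic functions of $(t,\eta)$, with monodromy independent of $\eta$. The coefficients $c_{\beta,k}$ of their expansions are thus holomorphic in $\eta$, and the expansions can be differentiated termwise. Let $\pi(\theta)(\eta)$ be the finite vector of the coefficients with $0<\beta<a$, for $\gamma$ running through a basis. For fixed $\eta$, it vanishes if and only if the class of $\theta$ belongs to $V^aH_{\Phi_\eta}$.

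Choose polynomial forms $\theta_1,\dots,\theta_d$ inducing a basis of $H_{\Phi_0}/V^aH_{\Phi_0}$. The vectors $\pi(\theta_1),\dots,\pi(\theta_d)$ are independent at $\eta=0$, hence for small $\eta$. By Varchenko's theorem, $\dim H_{\Phi_\eta}/V^aH_{\Phi_\eta}=d$ for all small $\eta$. Therefore $\pi(\theta_0)=\sum_{k\geq1}\lambda_k(\eta)\pi(\theta_k)$. The $\lambda_k$ are holomorphic by Cramer's rule, and they vanish at $\eta=0$. The periods of $\theta=\theta_0-\sum\lambda_k\theta_k$ only involve exponents $\beta\geq a$, and so do their derivatives with respect to $\eta$.

By Leray's residue formula,
\[
\partial_\eta I(\theta)=I(\partial_\eta\theta)-\partial_tI\big((\partial_\eta\Phi)\,\theta\big).
\]
So $\partial_\eta^mI(\theta)_{|\eta=0}$ is the period of the class of $(\partial_\eta-u^{-1}\partial_\eta\Phi)^m\theta_{|\eta=0}$ in $G_{\Phi_0}$. As no spectral number is an integer, this class belongs to $V^a$. It is $m!$ times the coefficient of $\eta^m$ in $[e^{-(\Phi-\Phi_0)/u}\theta]$, which is therefore the required element.
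\end{proof}

\subsection{The inequality}
We write $\tilde e_i=\sum_{m\geq0}s^m\psi_{i,m}$, where $\psi_{i,0}=e_i$ and $\psi_{i,m}\in G^-$ for $m\geq1$.

\begin{lemma}\label{lem:estimate}
For every rational number $\sigma>1/\nu$ and all $i,m$, we have $\psi_{i,m}\in V^{\alpha_i-m\sigma}$.
\end{lemma}

\begin{proof}
We fix $\sigma$ and argue by induction on $m$, the case $m=0$ being clear. Let $m\geq1$ and assume the assertion for all smaller values and all $i$.

\subsubsection*{Step one: an auxiliary family}
Write $\sigma=r/q$, with integers $r\geq2$ and $q\geq m+2$ which need not be coprime. Choose a prime $p$ dividing neither $q$ nor the denominators of the $\alpha_j$. We set
\[
h=z_0^p+z_1^q+\dots+z_r^q,\qquad\zeta=z_1\cdots z_r,\qquad\Phi(x,z,\eta)=F(x,\eta\zeta)+h(z).
\]
By the choice of $p$, the germ $\Phi_0=f+h$ has no integral spectral number. Since $r\geq2$, the origin is a critical point of each $\Phi_\eta$, and the critical value is zero.

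Let $(x,z)$ be any critical point of $\Phi_\eta$ near the origin, with $|\eta|\leq1$, and put $s=\eta\zeta$. Then $z_0=0$, $x$ is a critical point of $F(\cdot,s)$, and
\[
qz_k^q=-s\,(\partial_sF)(x,s)\qquad(k=1,\dots,r).
\]
Choose a finite $\nu'$ with $1/\sigma<\nu'\leq\nu$. The right-hand side is $O(|s|^{\nu'})$, so $|z|^q\leq C|z|^{r\nu'}$. As $r\nu'>q$, this forces $z=0$ in a neighbourhood of the origin which does not depend on $\eta$. Then $s=0$ and $x=0$. Thus $\Phi$ satisfies the assumptions of Lemma \ref{lem:mu}.

\subsubsection*{Step two: a basis of $\HH_\Phi$}
For a multi-index $\lambda=(\lambda_0,\dots,\lambda_r)$, set
\[
\beta_\lambda=\frac{\lambda_0+1}p+\sum_{k=1}^r\frac{\lambda_k+1}q.
\]
By homogeneity, $[z^\lambda dz]\in V^{\beta_\lambda}G_h$. Let $\Lambda$ be the set of those $\lambda$ for which $\lambda_0\leq p-2$ and $\lambda_k\leq q-2$ for $k\geq1$. The classes $[z^\lambda dz]$, $\lambda\in\Lambda$, form an adapted basis of $H_h$. So the $e_j\boxtimes[z^\lambda dz]$ form an adapted basis of $H_{\Phi_0}$, with spectral numbers $\alpha_j+\beta_\lambda$.

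Write $\tilde e_j=[e^{-(F-f)/u}\tilde\omega_j]$. Substituting $s=\eta\zeta$ in $\tilde\omega_j$ and multiplying by $z^\lambda dz$, we see that
\[
b_{j\lambda}=\sum_{k\geq0}\eta^kb_{j\lambda,k},\qquad b_{j\lambda,k}=\psi_{j,k}\boxtimes[\zeta^kz^\lambda dz],
\]
belongs to $\HH_\Phi$. For $\lambda\in\Lambda$, these elements form a basis of $\HH_\Phi$, by Lemma \ref{lem:birkhoff}(1). Since $[\zeta^kz^\lambda dz]\in V^{\beta_\lambda+k\sigma}$, the induction hypothesis gives
\begin{equation}\label{eq:induction}
b_{j\lambda,k}\in V^{\alpha_j+\beta_\lambda}\qquad\text{for }k<m.
\end{equation}

\subsubsection*{Step three: comparison of two lifts}
Fix $i$ and set $a=\alpha_i+\beta_0$, where $0$ is the zero multi-index. By Lemma \ref{lem:mu}, there is an element $b\in\HH_\Phi$, with all its coefficients in $V^a$, which agrees with $b_{i0}$ at $\eta=0$. We expand it as
\[
b=b_{i0}+\sum_{l\geq1}\eta^l\sum_{j,\lambda}c_{j\lambda,l}(u)\,b_{j\lambda},\qquad c_{j\lambda,l}\in\CC[\![u]\!],
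\]
and we put $y_l=\sum_{j,\lambda}c_{j\lambda,l}\,b_{j\lambda,0}\in H_{\Phi_0}$. The coefficient of $\eta^k$ in $b$ is
\begin{equation}\label{eq:coefficient}
b_{i0,k}+y_k+\sum_{1\leq l<k}\sum_{j,\lambda}c_{j\lambda,l}\,b_{j\lambda,k-l}\in V^a.
\end{equation}

Let $1\leq k\leq m$ and assume that $y_l\in V^a$ for $1\leq l<k$. By \eqref{eq:adapted}, we have $\ord_uc_{j\lambda,l}+\alpha_j+\beta_\lambda\geq a$ for these $l$. By \eqref{eq:induction}, the double sum in \eqref{eq:coefficient} then belongs to $V^a$, and hence so does $b_{i0,k}+y_k$. If $k<m$, we conclude from \eqref{eq:induction} that $y_k\in V^a$. Proceeding in this way up to $k=m$, we obtain
\[
\psi_{i,m}\boxtimes[\zeta^mdz]+y_m\in V^a.
\]
Because $m\leq q-2$, the class $[\zeta^mdz]$ is a member of the adapted basis of $H_h$, with spectral number $\beta_0+m\sigma$. Hence, in the adapted basis of $H_{\Phi_0}$, the first term only involves negative powers of $u$, while the second one only involves nonnegative powers. By \eqref{eq:adapted}, each term belongs to $V^a$. For the first one, this means that $\psi_{i,m}\in V^{\alpha_i-m\sigma}$.
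\end{proof}

\subsection{The case of equality}
\begin{proof}[Proof of Proposition \ref{prop:critical}]
If $s^m$ occurs in $A_{ji}$, then $u^{-1}e_j$ occurs in $\psi_{i,m}$. Lemma \ref{lem:estimate} and \eqref{eq:adapted} give $m\sigma\geq1+\alpha_i-\alpha_j$ for every rational $\sigma>1/\nu$. The inequality follows by letting $\sigma$ tend to $1/\nu$.

Assume that $\nu$ is finite. It is then rational, and the inequality also holds, trivially, when $\alpha_j\geq\alpha_i+1$. So the entries of the matrix
\[
B_{ji}=s^{-\nu(1+\alpha_i-\alpha_j)}\,s\,\partial_sA_{ji}
\]
are Puiseux series of nonnegative order. This matrix is conjugate to $s^{1-\nu}\partial_sA$ by the diagonal matrix with entries $s^{\nu\alpha_j}$. By Lemma \ref{lem:A}(1), its eigenvalues are the series $-s^{1-\nu}c'(s)$, and one of them has order zero. Hence $B(0)$ is not nilpotent, and some power $B(0)^l$, $l\geq1$, has nonzero trace.

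There is thus a sequence $i_0,i_1,\dots,i_l=i_0$ such that $B(0)_{i_{k+1}i_k}\neq0$ for each $k$. Since the sequence is closed, one of its steps $(i,j)=(i_k,i_{k+1})$ satisfies $\alpha_i\leq\alpha_j$. For this step we have $\ord_sA_{ji}=\nu(1+\alpha_i-\alpha_j)$. This order is positive, so $\alpha_j<\alpha_i+1$.
\end{proof}

\begin{corollary}\label{cor:critical}
Assume that $F=f+\sum_{m\geq e}s^mg_m$ with $e\geq1$. Then $v(g_m)\geq1-m/\nu$ for $e\leq m<2e$. If $\nu<2e$, equality holds for one of these values of $m$.
\end{corollary}

\begin{proof}
The inequality follows from Proposition \ref{prop:critical}, Lemma \ref{lem:A}(2) and \eqref{eq:v}. If $\nu<2e$, take the pair given by the last assertion of the proposition and set $m=\ord_sA_{ji}$. Since $\alpha_i\leq\alpha_j$, we have $m\leq\nu<2e$. Thus $M(g_m)_{ji}\neq0$, and $v(g_m)\leq\alpha_j-\alpha_i=1-m/\nu$.
\end{proof}

\section{Weights}\label{sec:weights}

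\subsection{Linear deformations}
We first give the geometric meaning of $v(g)$.

\begin{proposition}\label{prop:linear}
Let $g\in\gm$ and $\nu=\nu(f+sg)$. Then $\nu-1$ is the smallest order of $g$ along a critical arc, and
\[
v(g)\geq1-\frac1\nu>0.
\]
The first inequality is an equality as soon as one of its sides is less than $1/2$.
\end{proposition}

\begin{proof}
Along a critical arc we have $c'(s)=g(x(s))$, and this tends to zero. This gives the first assertion, and shows that $\nu>1$. The rest is Corollary \ref{cor:critical} with $e=1$: if either side is less than $1/2$, then $\nu<2$.
\end{proof}

In particular $v\geq0$ on $\cO$, so each $V^a\Omega_f$ is an $\cO$-submodule.

\begin{remark}
Along a critical arc we have $f=c-sc'$. So, if $\nu$ is finite, $1-1/\nu$ is the smallest of the quotients $\ord g/\ord f$ along these arcs. Below $1/2$, this quotient thus depends only on the class of $g$ in the Jacobian algebra. The bound $1/2$ cannot be improved: for $f=x_1^2+x_2^3$ and $g=x_1$, we have $\nu=2$ and $v(g)=+\infty$.
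\end{remark}

\subsection{The weighted \L ojasiewicz inequality}
From now on, $x_1,\dots,x_n$ are arbitrary coordinates and $w_1,\dots,w_n$ are arbitrary rational numbers in $(0,1/2]$. We set $\|x\|=\max_k|x_k|^{1/w_k}$.

\begin{proposition}\label{prop:weighted}
We have $v(x_k)\geq w_k$ for all $k$ if and only if there is a constant $C$ such that, near the origin,
\begin{equation}\label{eq:weighted}
\|x\|\leq C\max_k|\partial_{x_k}f|^{1/(1-w_k)}.
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{eq:weighted} holds, then $x_k$ has order at least $w_k/(1-w_k)$ along each critical arc of $f+sx_k$. Hence $v(x_k)\geq w_k$ by Proposition \ref{prop:linear}.

Conversely, assume that $v(x_k)\geq w_k$ for all $k$. Let $A(\xi)$ be the matrix of the deformation $F=f-\sum_k\xi_kx_k$, and give $\xi_k$ the weight $1-w_k$. Let $d$ be a common denominator of the $w_k$. For $\eta\in\CC^n$, we restrict $F$ to the arc $\xi_k=\eta_ks^{d(1-w_k)}$. We obtain a deformation $f+\sum_{m\geq e}s^mg_m$ with $e=\min_kd(1-w_k)\geq d/2$. Here $g_m$ is a linear combination of the $x_k$ such that $w_k=1-m/d$, so $v(g_m)\geq1-m/d$.

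For this deformation we have $\nu\geq d$. Otherwise $\nu<2e$, and Corollary \ref{cor:critical} would give $v(g_m)=1-m/\nu<1-m/d$ for some $m$. By Proposition \ref{prop:critical}, the restriction of $A_{ji}$ to the arc has order at least $d(1+\alpha_i-\alpha_j)$. Since $\eta$ is arbitrary, $A_{ji}(\xi)$ has weighted order at least $1+\alpha_i-\alpha_j$.

It follows that $\partial_{\xi_k}A_{ji}$ has weighted order at least $w_k+\alpha_i-\alpha_j$. In each term of a principal minor of $\partial_{\xi_k}A$, the differences $\alpha_i-\alpha_j$ add up to zero. So, if $X^\mu+\sum_{l\geq1}a_l(\xi)X^{\mu-l}$ is the characteristic polynomial of this matrix, $a_l$ has weighted order at least $lw_k$.

By Lemma \ref{lem:A}(1), this is the characteristic polynomial of $x_k$ acting on $R_F$. In particular the $a_l$ converge, and therefore
\[
|a_l(\xi)|\leq C\Big(\max_j|\xi_j|^{1/(1-w_j)}\Big)^{lw_k}.
\]
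Now $R_F=\cO$, with $\xi_j$ acting as $\partial_{x_j}f$. The Cayley--Hamilton theorem gives $x_k^\mu+\sum_la_l(\partial_xf)\,x_k^{\mu-l}=0$, and the usual bound for the roots of a monic polynomial yields \eqref{eq:weighted}.
\end{proof}

\subsection{The Milnor number and the first spectral number}

\begin{proposition}\label{prop:sqh}
If \eqref{eq:weighted} holds, then $\mu\leq\prod_k(1/w_k-1)$ and $\alpha_1\geq\sum_kw_k$. If one of these is an equality, then $f$ is semi-quasi-homogeneous for the given coordinates and weights.
\end{proposition}

\begin{proof}
For $t>0$ we write $t\cdot x=(t^{w_k}x_k)_k$. Assume that $f$ has weighted order at least one. If we apply \eqref{eq:weighted} at $t\cdot x$, divide by $t$ and let $t$ tend to zero, we find that the part of degree one of $f$ also satisfies \eqref{eq:weighted}. So $f$ is semi-quasi-homogeneous. In the cases of equality, it is thus enough to show that the weighted order of $f$ is at least one.

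\subsubsection*{The Milnor number}
Choose an integer $d>0$ such that all the $d/w_k$ and $d/(1-w_k)$ are integers. Let $\mathfrak a$ be the ideal generated by the $x_k^{d/w_k}$, and let $\mathfrak b$ be the ideal generated by the $(\partial_{x_k}f)^{d/(1-w_k)}$. By \eqref{eq:weighted}, $\mathfrak a$ is contained in the integral closure of $\mathfrak b$. Comparing multiplicities, we get
\[
\mu\prod_k\frac d{1-w_k}=e(\mathfrak b)\leq e(\mathfrak a)=\prod_k\frac d{w_k}.
\]
By Rees's theorem \cite{Ree61}, two nested $\gm$-primary ideals of $\cO$ with the same multiplicity have the same integral closure. In case of equality we therefore have $|\partial_{x_k}f|\leq C\|x\|^{1-w_k}$ for all $k$, and $f$ has weighted order at least one.

\subsubsection*{The size of the vanishing cycles}
Replacing $f$ with a jet of high order affects neither \eqref{eq:weighted}, nor the spectrum, nor the weighted order. We may thus assume that $f$ is a polynomial. Set $\varrho=\sum_k|x_k|^{2d/w_k}$, which is comparable to $\|x\|^{2d}$. Let $Z$ be the set of points $x\neq0$ where $df=\lambda\,\partial\varrho$ for some $\lambda\in\CC$. We claim that $\|x\|\leq C|f|$ on $Z$ near the origin.

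Since $|\partial\varrho/\partial x_k|\leq C\varrho\,\|x\|^{-w_k}$, the inequality \eqref{eq:weighted} gives $\|x\|\leq C|\lambda|\varrho$ on $Z$. Along a real analytic arc $x(\tau)$ in $Z$ tending to the origin, we have $|df/d\tau|\geq\frac12|\lambda|\,|d\varrho/d\tau|$. Hence $|\lambda|\varrho=O(|f|)$ along the arc. The claim follows by the curve selection lemma.

Consequently, for some $R>0$ and all small $t>0$, the function $\varrho$ has no critical point on the part of the Milnor fibre $\{f=t,\ \varrho\leq\epsilon\}$ where $\varrho\geq Rt^{2d}$. So this fibre retracts by deformation onto $t\cdot Y_t$, where
\[
Y_t=\{y\in\CC^n\mid\varrho(y)\leq R,\ f(t\cdot y)=t\}.
\]

\subsubsection*{The first spectral number}
The $Y_t$ form a bounded semi-algebraic family, which is semi-algebraically trivial over some interval $(0,t_0]$ by Hardt's theorem \cite{Har80}. Each horizontal family of vanishing cycles is thus represented by $t\cdot\gamma_t$, where the cycles $\gamma_t\subset Y_t$ sweep out a bounded semi-algebraic chain in $\CC^n\times(0,t_0]$. The boundary at $t=0$ of the closure of this chain defines a semi-algebraic cycle $\gamma_0$.

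Put $|w|=\sum_kw_k$, $E=\sum_kw_kx_k\partial_{x_k}$ and $\theta=\iota_Edx$, so that $d\theta=|w|\,dx$. A bounded semi-algebraic chain has finite volume, so Stokes' formula gives
\begin{equation}\label{eq:limit}
t^{-|w|}\int_{t\cdot\gamma_t}\theta=\int_{\gamma_t}\theta\longrightarrow\int_{\gamma_0}\theta\qquad(t\to0).
\end{equation}
On the other hand, the derivative of $\int_{t\cdot\gamma_t}\theta$ is $|w|\int_{t\cdot\gamma_t}dx/df$. The class $[dx]$ belongs to $V^{\alpha_1}$. It does not belong to $V^{>\alpha_1}$, because it generates $\Omega_f$ and $V^{>\alpha_1}\Omega_f$ is a proper submodule. So, for a suitable family of cycles, $\int_{t\cdot\gamma_t}\theta$ has leading term $c\,t^{\alpha_1}(\log t)^k$ with $c\neq0$. Comparing with \eqref{eq:limit}, we find $\alpha_1\geq|w|$, and equality implies $\int_{\gamma_0}\theta\neq0$.

Assume finally that $f$ has weighted order $\delta<1$, with initial form $f_0$. On $Y_t$ we have $t^{-\delta}f(t\cdot y)=t^{1-\delta}$, so $\gamma_0$ is contained in the hypersurface $\{f_0=0\}$. The form $\theta$ restricts to zero on the smooth part of the reduced hypersurface, because $E$ is tangent to it. It also restricts to zero on the other strata, which have complex dimension less than $n-1$. Hence $\int_{\gamma_0}\theta=0$, and $\alpha_1>|w|$.
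\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, II}, Birkh\"auser, 1988.

\bibitem{Brz15} S.~Brzostowski, The \L ojasiewicz exponent of semiquasihomogeneous singularities, \emph{Bull. London Math. Soc.} \textbf{47} (2015); arXiv:1405.5179.

\bibitem{BKO20} S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik, The \L ojasiewicz exponent of non-degenerate surface singularities, arXiv:2010.06071.

\bibitem{DM23} B.~Dirks and M.~Musta\c t\u a, Minimal exponents of hyperplane sections: a conjecture of Teissier, \emph{J. Eur. Math. Soc.} \textbf{25} (2023).

\bibitem{EM20} E.~Elduque and M.~Musta\c t\u a, On a conjecture of Teissier: the case of log canonical thresholds, arXiv:2005.03803.

\bibitem{FT04} M.~Furuya and M.~Tomari, A characterization of semi-quasihomogeneous functions in terms of the Milnor number, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004).

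\bibitem{Har80} R.~Hardt, Semi-algebraic local-triviality in semi-algebraic mappings, \emph{Amer. J. Math.} \textbf{102} (1980).

\bibitem{Her02} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151, Cambridge University Press, 2002.

\bibitem{KOP09} T.~Krasi\'nski, G.~Oleksik and A.~P\l oski, The \L ojasiewicz exponent of an isolated weighted homogeneous surface singularity, \emph{Proc. Amer. Math. Soc.} \textbf{137} (2009).

\bibitem{KL77} T.-C. Kuo and Y.-C. Lu, On analytic function germs of two complex variables, \emph{Topology} \textbf{16} (1977).

\bibitem{LLS13} C.~Li, S.~Li and K.~Saito, Primitive forms via polyvector fields, arXiv:1311.1659.

\bibitem{Loe84} F.~Loeser, Exposant d'Arnold et sections planes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{298} (1984).

\bibitem{Mal74} B.~Malgrange, Int\'egrales asymptotiques et monodromie, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{7} (1974).

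\bibitem{Mer77} M.~Merle, Invariants polaires des courbes planes, \emph{Invent. Math.} \textbf{41} (1977).

\bibitem{MO70} J.~Milnor and P.~Orlik, Isolated singularities defined by weighted homogeneous polynomials, \emph{Topology} \textbf{9} (1970).

\bibitem{Ree61} D.~Rees, $\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals, \emph{Proc. Cambridge Philos. Soc.} \textbf{57} (1961).

\bibitem{KSa71} K.~Saito, Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, \emph{Invent. Math.} \textbf{14} (1971).

\bibitem{MSa89} M.~Saito, On the structure of Brieskorn lattice, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{39} (1989).

\bibitem{SS85} J.~Scherk and J.~H.~M. Steenbrink, On the mixed Hodge structure on the cohomology of the Milnor fibre, \emph{Math. Ann.} \textbf{271} (1985).

\bibitem{Sig25} B.~Sigur\dh sson, On the Jacobian polygon and \L ojasiewicz exponent of isolated complex hypersurface singularities, arXiv:2509.06150.

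\bibitem{Tei77} B.~Teissier, Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces, \emph{Invent. Math.} \textbf{40} (1977).

\bibitem{Tei80} B.~Teissier, Jacobian Newton polyhedra and equisingularity, arXiv:1203.5595.

\bibitem{Var81} A.~N. Varchenko, Asymptotic Hodge structure in the vanishing cohomology, \emph{Math. USSR Izv.} \textbf{18} (1982).

\bibitem{Var82} A.~N. Varchenko, The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$, \emph{Funct. Anal. Appl.} \textbf{16} (1982).

\bibitem{VC85} A.~N. Varchenko and S.~V. Chmutov, On the tangent cone to the stratum $\mu=\mathrm{const}$, \emph{Moscow Univ. Math. Bull.} \textbf{40} (1985).

\end{thebibliography}
\end{document}
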